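\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bF}{\bar F}

\title{One-sided averaging over a fast variable:\\
Application to the supermarket model with memory\\ and heavy-tailed service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to average over the memory of a randomized routing scheme when the slow variables have no known fluid limit and are only known to satisfy inequalities. The resulting upper and lower estimates can be iterated over the levels of queue length.

We apply them to the supermarket model with memory of Mitzenmacher, Prabhakar and Shah, in equilibrium, with first-in first-out queues, an arbitrary service time $S$ of mean $1$, and any load below $1$. Without memory, every fixed number of choices leaves the mean delay infinite for some power-law $S$. With one remembered queue, and even with a single fresh sample, we prove that the mean delay in the limit of many queues is finite if and only if $\E(S\log S/\log\log S;S\ge16)<\infty$. For a power law of any index $\beta>1$, the queue lengths have doubly exponential tails, and the longest of $N$ queues has length $\log\log N/\log\alpha+O(1)$ for an explicit $\alpha$. For one sample and $\beta\le2$, we have $\alpha=\beta$. No asymptotic independence of the queues is assumed.
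\end{abstract}

\section{General estimates for averaging over the memory}\label{GEN}

Luczak and Norris \cite{LN} obtained fluid limits for Markov chains by averaging over a fast variable, their example being the length of a remembered queue. For general service times, and in equilibrium, no such limit is available. The main results of this section, Theorems~\ref{UP} and~\ref{LOW}, replace it by inequalities which need almost no information about the departures. They lead to the main results of the paper, Theorems~\ref{MOM} and~\ref{TAIL}, whose statements require only the first paragraph of Section~\ref{OUT} and the definition preceding Lemma~\ref{CNT}.

\subsection{Outline of the method}\label{OUT}

Fix $\lambda\in(0,1)$ and an integer $n\ge1$. There are $N$ queues, and customers arrive in a Poisson stream of rate $\lambda N$. One queue $I=I_t$ is the \emph{memory queue}. At each arrival, $n$ queues are sampled uniformly with replacement. These and the memory queue are the \emph{candidates}. The customer joins a shortest candidate, and then a candidate which is now shortest becomes the memory queue. In both decisions, ties are broken uniformly at random. Write $Q_i(t)$ for the length of queue $i$, including any customer in service, and $Z_k(t)$ for the proportion of queues of length at least $k$.

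For the present, departures may be produced by any adapted mechanism, provided that they do not coincide with arrivals. The arrival process is Poisson with respect to the underlying filtration, and the sample and tie-breaks at each arrival are independent of the past.

A customer always joins a queue no longer than the first queue in its sample. Also, the length of the memory queue increases by at most $1$ at each arrival. Hence
\begin{equation}\label{RUN}
\parbox{0.8\textwidth}{if the first queue sampled at some arrival has length at most $m$, then each of the next $u$ customers joins a queue of length at most $m+u$.}
\end{equation}

Given $1=z_0\ge z_1\ge\dots\ge z_k>0$, define
\begin{equation}\label{RHO}
\mu_h=\prod_{j=1}^hz_j^n,\qquad f_h=\mu_hz_h^n,\qquad \rho_h=f_h/z_h,\qquad 0\le h\le k.
\end{equation}
Each of these sequences starts from $1$ and is nonincreasing.

Here is their informal meaning, which is not used in the proofs. If $Z_h\approx z_h$, then the local equilibrium computed in \cite{LN} gives the memory queue a length of at least $h$ for a proportion of time of about $\mu_h$. So customers join queues of length at least $h$ at a total rate of about $Nf_h$, and a given queue of length $h$ receives customers at a rate of about $\rho_h$. Without memory, the latter rate would be $z_h^{n-1}$. Since $\rho_h$ contains a factor for every lower level, it decays at least geometrically, however slowly $z_h$ decays. A queue which is blocked by a long service therefore collects very few customers.

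We say that an event holds \emph{with overwhelming probability} (w.o.p.) if, for some $c>0$ and all sufficiently large $N$, its complement has probability at most $\exp(-N^c)$. Such statements are always uniform in any parameters which vary with $N$, so we may intersect as many as $\exp\{(\log N)^3\}$ of these events. The letters $c,C$ denote positive constants, not always the same, which do not depend on $N$, on the level $k$ or on the time interval considered. The following is immediate from the Chernoff bound and the Azuma--Hoeffding inequality.

\begin{lemma}\label{CNT}
Let $J$ be a time interval of length $x\le N^{1/10}$. Attach to each arrival in $J$ an event determined by the past and by the sample and tie-breaks at that arrival. Then, w.o.p., the number of arrivals in $J$ is within $N^{2/3}$ of $\lambda xN$, and the number of the events which occur is within $N^{2/3}$ of the sum of their conditional probabilities given the past.
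\end{lemma}

\subsection{The flux into a set of queues}\label{FLUX}

Fix integers $K\ge2$ and $0\le k\le\log N$, numbers $1=z_0\ge\dots\ge z_k\ge1/N$, and an interval $J=(t-x,t]$ with $1\le x\le N^{1/10}$. Consider the condition
\begin{equation}\label{ENV}
Z_{K-1}\le\tfrac12,\qquad Z_{K+h}\le z_h\quad(1\le h\le k).
\end{equation}
Call $Q_i-K$ the \emph{level} of queue $i$. Let $B$ be a set of queues which is determined at time $t-x$. For $i\in B$, let $w_i\le Q_i-K$ be an adapted integer-valued process on $J$ which increases only when queue $i$ receives a customer, and then by at most $1$. The next result says that a set which has a small share of every level receives only a small share of the flux through the top level.

\begin{proposition}\label{SHARE}
There is a constant $C=C(n)$ such that the following holds w.o.p., for all $g\in[0,1]$. If $|B|\le gN$ and if, throughout $J$, we have \eqref{ENV} and
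\[
|\{i\in B:w_i\ge h\}|\le gz_hN\qquad(1\le h\le k),
\]
then at most $C^{k+1}(gf_kxN+N^{2/3})$ customers arrive in $J$ and join a queue $i\in B$ for which $w_i\ge k$ just before the arrival.
\end{proposition}

\begin{proof}
Let $U_h$ be the number of arrivals in $J$ which find the memory queue at level at least $h$. Let $V_h$ be the number which find $I\in B$ and $w_I\ge h$. Neither condition can become true between arrivals. So each count exceeds by at most $1$ the number of arrivals \emph{after} which the condition holds. We apply Lemma~\ref{CNT} to each of the cases below, noting that the events concerned do not involve $g$. There are at most $2xN$ arrivals in all.

If the memory queue has level at least $h$ after an arrival then, before it, every candidate had level at least $h$, except perhaps the one which received the customer, and that one had level at least $h-1$. For $h\ge0$, a sampled queue has level at least $h-1$ with probability at most $1/2$. For $1\le h\le k$, it has level at least $h$, or is the memory queue, with probability at most $2z_h$. According to whether the old memory queue had level at least $h$ or level $h-1$, we get
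\[
U_h\le\tfrac12U_h+(2z_h)^nU_{h-1}+CN^{2/3},\qquad 1\le h\le k.
\]
Hence $U_h\le C^{h+1}(\mu_hxN+N^{2/3})$.

An arrival counted by $V_0$ changes the memory queue with probability at least $1/2$. The number of times the memory leaves a queue of $B$ exceeds by at most $1$ the number of times it moves to one. It can move to one only when the sample meets $B$, which has probability at most $ng$. Hence $V_0\le C(gxN+N^{2/3})$.

Now let $1\le h\le k$, and suppose that after some arrival the memory queue is $i\in B$, with $w_i\ge h$. There are four cases for the state before the arrival.
\begin{enumerate}
\item The memory queue was $i$, and $w_i\ge h$. The sampled queues had level at least $h-1$, which has probability at most $1/2$.
\item The memory queue was $i$, and $w_i=h-1$. Then $i$ received the customer, so all other candidates had level at least $h$. This has probability at most $(2z_h)^n$.
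\item The memory queue was not $i$, and had level at least $h$. The sample met $B$, which has probability at most $ng$.
\item The memory queue was not $i$, and had level $h-1$. Then it received the customer, so $w_i\ge h$ already, and all other candidates had level at least $h$. This has probability at most $ngz_h(2z_h)^{n-1}$.
\end{enumerate}
Therefore
\[
V_h\le\tfrac12V_h+(2z_h)^nV_{h-1}+ngU_h+ng(2z_h)^nU_{h-1}+CN^{2/3},
\]
and by induction $V_h\le C^{h+1}(g\mu_hxN+N^{2/3})$.

Finally, if a customer joins $i\in B$ when $w_i\ge k$, then all candidates have level at least $k$. According to whether or not $i$ is the memory queue, the number of such customers is at most $z_k^nV_k+ngz_k^nU_k+CN^{2/3}$.
\end{proof}

\subsection{Statement of the estimates}

We keep the notation of Section~\ref{FLUX}. A remembered queue may receive several customers in quick succession. Part (b) of the next theorem shows that, over long enough intervals, we may nevertheless argue as if the levels were crossed independently, at rates $\rho_h$.

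\begin{theorem}\label{UP}
There is a constant $C=C(n)$ such that, w.o.p., if \eqref{ENV} holds throughout $J$, then the following are true.

\textup{(a)} At most $C^{k+1}(f_kxN+N^{2/3})$ customers join queues of length at least $K+k$ during $J$.

\textup{(b)} Suppose that $xf_h\ge z_{h+1}$ for $0\le h<k$. Then the number of queues in $B$ which receive more than $K+k$ customers during $J$, and have length more than $K+k$ at time $t$, is at most
\[
C^{(k+1)^2}\Bigl(|B|\prod_{h=0}^k\min\{1,x\rho_h\}+N^{2/3}\Bigr).
\]
\end{theorem}

\begin{proof}
For (a), apply Proposition~\ref{SHARE} to the set of all queues, with $w_i=Q_i-K$ and $g=1$.

For (b), let $w_i(s)+K$ be the smaller of $Q_i(s)$ and the number of customers received by queue $i$ in $(t-x,s]$. Set $b_0=|B|/N$ and, for $h\ge1$, let $b_hN$ be the number of $i\in B$ such that $w_i\ge h$ at some time in $J$. We have to bound $b_{k+1}$. Set
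\[
d_h=\max_{0\le j\le h}b_jz_h/z_j,
\]
and note that $d_h\le b_0$. Proposition~\ref{SHARE}, applied at level $h$ with $g=\min\{1,d_h/z_h\}$, gives
\[
b_{h+1}\le C^{h+1}(x\rho_hd_h+N^{-1/3}),\qquad 0\le h\le k.
\]
For $h<k$, the same bound holds for $d_{h+1}=\max\{b_{h+1},d_hz_{h+1}/z_h\}$, because $z_{h+1}/z_h\le x\rho_h$. Now iterate, starting from the first $h\le k$ such that $x\rho_h\le1$. If there is no such $h$, the claim is trivial.
\end{proof}

For the estimate in the other direction, suppose that each queue serves one customer at a time. Suppose that the duration of a service is revealed when it starts and that, given the past, it exceeds $N^{-1/2}$ with probability at least $1/2$. Call a queue \emph{safe} if it has a service in progress with residual time greater than $N^{-1/2}$.

\begin{theorem}\label{LOW}
Fix $a>0$ and $K\ge1$. There is a constant $c=c(n,\lambda,a,K)>0$ with the following property. Let $1\le k\le\log N$ and $1\ge y_1\ge\dots\ge y_k>0$, and define $\rho_k$ by \eqref{RHO} with $y$ in place of $z$. Let $J$ be an interval of length $x\in[N^{-1/10},N^{1/10}]$, and let $B$ be a set of queues determined at the start of $J$. Then, w.o.p., if throughout $J$
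\begin{enumerate}
\item[\textup{(i)}] at least $aN$ queues are safe and have length at most $K$,
\item[\textup{(ii)}] for $1\le h\le k$, at least $y_hN$ queues are safe and have length at least $h$,
\item[\textup{(iii)}] at least half of the queues in $B$ have length at most $k$,
\end{enumerate}
then at least $c^k\rho_kx|B|-N^{2/3}$ customers join queues in $B$ of length at most $k$ during $J$.
\end{theorem}

\begin{proof}
Group the arrivals after the start of $J$ into blocks of $m=K+k+2$. W.o.p., the first $\lfloor\lambda xN/(2m)\rfloor$ blocks lie in $J$, and each of them ends within time $N^{-1/2}$ of the end of the previous one (or of the start of $J$). Let $i$ be the memory queue at the start of a block. We prescribe the following behavior for the block.
\begin{itemize}
\item The first service to start at $i$ during the block, if any, is longer than $N^{-1/2}$.
\item At each of the first $K+1$ arrivals, all sampled queues are safe, have length at most $K$ and differ from the current memory queue. A tie for the customer goes to the memory queue if possible. A tie for the new memory queue goes to a sampled queue.
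\item At the $h$th of the next $k$ arrivals, all sampled queues are safe and have length at least $h$.
\item At the last arrival, the first sampled queue is in $B$, has length at most $k$ and wins any tie for the customer. The other sampled queues have length at least $k$.
\end{itemize}
Declare an arrival to be as prescribed also if one of (i)--(iii) fails just before it. By successive conditioning, given the past, a block is as prescribed with probability at least
\[
\frac12\Bigl(\frac{(a/2)^n}{(n+1)^2}\Bigr)^{K+1}\Bigl(\prod_{h=1}^ky_h^n\Bigr)\frac{|B|\,y_k^{n-1}}{2(n+1)N}.
\]
By the Azuma--Hoeffding inequality, w.o.p.\ at least $c^k\rho_kx|B|-N^{2/3}$ of our blocks are as prescribed.

Consider such a block, and suppose that (i)--(iii) hold. Queue $i$ has at most one departure during the block. If $i$ remains the memory queue at one of the first $K+1$ arrivals, then it has received the customer, and its length is still less than $K$. This can happen at most $K$ times in succession. So after these arrivals, and for the rest of the block, the memory queue is one which was safe at some time in the block, and it has no departures. By induction, it has length at least $h$ after the $h$th of the next $k$ arrivals. The last customer therefore joins the first queue in its sample.
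\end{proof}

\section{The supermarket model with memory and general service times}

In the supermarket model, each customer joins the shortest of $d\ge2$ sampled queues. For exponential service times, the equilibrium queue lengths have doubly exponential tails \cite{VDK,M}, and the longest queue has length $\log\log N/\log d+O(1)$ \cite{LM}. For general service times, the equilibria are tight in $N$ \cite{B}, but the doubly exponential decay can be lost. Bramson, Lu and Prabhakar \cite{BLP} considered first-in first-out (FIFO) service with tails of order $x^{-\beta}$. They showed that the decay is doubly exponential for $\beta>d/(d-1)$, but only polynomial for $\beta<d/(d-1)$. Their results assume that the queues are asymptotically independent, which is proved in \cite{BLPI} for decreasing hazard rates and for small loads. See \cite{AR} for related results on the invariant states of the hydrodynamic limit.

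The variant with memory is due to Shah and Prabhakar \cite{SP} and Mitzenmacher, Prabhakar and Shah \cite{MPS}. Its fluid limit was established in \cite{LN}, for exponential service times and over bounded time intervals. Memory is known to give protection against unequal service rates \cite{SP} and, for balls in bins, against biased sampling \cite{LSS}. Other forms of memory are studied in \cite{AD,HV}. We shall see that one remembered queue also gives protection against heavy tails, of a kind which no fixed number of choices can provide. Induction over levels goes back to \cite{ABKU}. We take from \cite{BLP} the idea of building a long queue behind a single service of optimally chosen length, and the weights $\omega_j$ below have their counterpart there.

Consider the system of Section~\ref{OUT}, where now each queue is served FIFO at unit rate. The service times are independent copies of a random variable $S>0$ with $\E S=1$. Write
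\[
\bF(x)=\PP(S>x),\qquad R(x)=\int_x^\infty\bF(u)\,du=\E(S-x)^+.
\]
From now on, constants may depend on $\lambda$, $n$ and the law of $S$.

\subsection{Statement of results}

All of the following results hold for every $\lambda\in(0,1)$ and every $n\ge1$. In equilibrium, write $W^N$ for the total time spent in the system by a customer, and set
\[
p_k^N=\PP(Q_1\ge k)=\E Z_k,\qquad \overline p_k=\limsup_{N\to\infty}p_k^N,\qquad \underline p_k=\liminf_{N\to\infty}p_k^N.
\]

\begin{theorem}\label{EQ}
For each $N$, the system has a unique equilibrium distribution, to which it converges in total variation from every initial state. Moreover, $\overline p_k\to0$ as $k\to\infty$.
\end{theorem}

Our first main result identifies exactly the service times for which the mean queue length and the mean delay are finite in the limit of many queues.

\begin{theorem}\label{MOM}
If
\begin{equation}\label{LLL}
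\E\Bigl(\frac{S\log S}{\log\log S};\ S\ge16\Bigr)<\infty,
\end{equation}
then $\sum_k\overline p_k<\infty$ and $\sup_x\limsup_N\E(W^N\wedge x)<\infty$. If \eqref{LLL} fails, then $\sum_k\underline p_k=\infty$ and $\sup_x\liminf_N\E(W^N\wedge x)=\infty$.
\end{theorem}

For comparison, consider any rule which sends each customer to one of $d$ queues, sampled afresh with replacement. In equilibrium, the mean proportion of queues whose residual service time exceeds $x$ is $\lambda R(x)$. So, by Jensen's inequality,
\begin{equation}\label{NOMEM}
\PP(W^N>x)\ge(\lambda R(x))^d\qquad\text{for all }N.
\end{equation}
If $\bF(x)$ is of order $x^{-\beta}$ with $\beta\le1+1/d$, then the right-hand side is not integrable.

Say that $S$ has \emph{index} $\beta\in(1,\infty)$ if $cx^{-\beta}\le\bF(x)\le Cx^{-\beta}$ for $x\ge1$. Say that $S$ has index $\beta=\infty$ if $\bF(x)\le C\exp\{-(\log x)^\gamma\}$ for $x\ge1$ and some $\gamma>1$. The latter class includes bounded, exponential, Weibull and lognormal service times. Set
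\[
\omega_j=\min\{1,(\beta-1-j)^+\}\quad(j\ge0),\qquad \psi(s)=n-1+\frac{ns}{s-1}\quad(s>1),
\]
and define $\alpha=\alpha(n,\beta)>1$ by
\begin{equation}\label{ALP}
\alpha=\psi(\alpha)\sum_{j\ge0}\omega_j\alpha^{-j}.
\end{equation}
There is a unique solution, since the right-hand side decreases continuously from $\infty$. For $n=1$, we have $\alpha=\beta$ when $\beta\le2$, and $\alpha=1+\sqrt{\beta-1}$ when $2\le\beta\le3$. For $\beta=\infty$, equation \eqref{ALP} reads $\alpha=1+\psi(\alpha)$, so $\alpha=n+\frac12+\sqrt{n^2+\frac14}$. This is the exponent found for exponential service times in \cite{LN}, Proposition 2.5.\footnote{The limits in Theorems 2.2 and 2.3 of \cite{LN} are printed with $\alpha$, where that proposition gives $\log\alpha$.}

\begin{theorem}\label{TAIL}
Suppose that $S$ has index $\beta\in(1,\infty]$. There are constants $c,C\in(0,\infty)$ such that the following hold in equilibrium.

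\textup{(a)} With overwhelming probability, for all $k\ge1$ such that $\alpha^k\le c\log N$,
\[
\exp(-C\alpha^k)\le Z_k\le C\exp(-c\alpha^k).
\]
In particular, $\underline p_k$ and $\overline p_k$ satisfy these bounds for all $k\ge1$.

\textup{(b)} We have
\[
\lim_{N\to\infty}\PP\Bigl(\Bigl|\max_iQ_i-\frac{\log\log N}{\log\alpha}\Bigr|\le C\Bigr)=1.
\]

\textup{(c)} If $\beta<\infty$, then $\limsup_N\PP(W^N>x)\le Cx^{-\beta}(\log x)^{2\beta+1}$ for all $x\ge2$.
\end{theorem}

Thus the transition to polynomial tails found in \cite{BLP} is absent in the model with memory. Since $\PP(W^N>x)\ge\bF(x)$, part (c) shows that the limiting delay has the same tail exponent as the service time itself. By \eqref{NOMEM}, this is impossible without memory when $\beta<d/(d-1)$.

The upper and lower bounds in (a) use only the corresponding bounds on $\bF$, and $\alpha$ is continuous in $\beta\in(1,\infty]$. So, under the weaker hypothesis $\log\bF(x)/\log x\to-\beta$ used in \cite{BLP}, both $k^{-1}\log\log(1/\overline p_k)$ and $k^{-1}\log\log(1/\underline p_k)$ tend to $\log\alpha$. We neither assume nor prove that $p_k^N$ converges, or that the queues become independent.

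\subsection{Existence of the equilibrium}\label{EXI}

Let $S_1,S_2,\dots$ be independent copies of $S$. For $L\ge1$, set
\[
\nu=\min\{m:S_1+\dots+S_m\ge L\},\qquad X=\max_{m\le\nu}S_m.
\]
If $S_1,S_2,\dots$ are used for the successive services starting at one queue in an interval $(t,t+L]$, then $X$ bounds all their durations. By Wald's identity, $\E\nu\le CL$, so
\begin{equation}\label{XB}
\PP(X>y)\le\sum_m\PP(\nu\ge m)\bF(y)\le CL\bF(y).
\end{equation}
In particular, $\E X\le\varepsilon L+CLR(\varepsilon L)$ for all $\varepsilon>0$, so $\E X=o(L)$.

We now prove the first assertion of Theorem~\ref{EQ}. Fix $N$ and let $L$ be a large integer. Error terms refer to $L\to\infty$ and are uniform in the initial state. Write $\xi_i$ for the residual service time at queue $i$, and set
\[
\chi(j)=\min\{1,(j-L)^+/L^2\},\qquad V'=\sum_i\sum_{j=1}^{Q_i}\chi(j),\qquad V=V'+2\sum_i\xi_i.
\]
Write $\chi_i=\chi(Q_i(0))$ and $\zeta_i=\xi_i(0)\wedge L$, and consider the interval $(0,L]$.

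Each customer joins a queue no longer than a uniformly chosen one, and $\chi$ is nondecreasing with Lipschitz constant $L^{-2}$. So arrivals increase $V'$ by at most $\lambda L\sum_i\chi_i+O(1)$ in mean. If $\chi_i>0$, then $Q_i(0)>L$, and each of the first $L$ departures from queue $i$ decreases $V'$ by at least $\chi_i-1/L$. By the law of large numbers, the mean number of these departures which occur by time $L$ is at least $L-\zeta_i-o(L)$. Finally, $\E\xi_i(L)\le\xi_i(0)-\zeta_i+\E X$. Hence
\[
\E V(L)-V(0)\le-(1-\lambda)L\sum_i\chi_i-\sum_i\zeta_i+o(L).
\]
For large $L$, the right-hand side is bounded above, and is at most $-1$ outside the set where $Q_i\le L+L^2$ and $\xi_i\le L$ for all $i$. On this set $V$ is bounded. From it, with probability bounded below, the system is empty at a fixed later time, with memory queue $1$. By Foster's criterion, this empty state is reached in finite mean time from every state, and has finite mean return time. The cycles between visits contain an independent exponential holding time. So the system, including the ages of its customers, is regenerative with spread-out cycles of finite mean, and converges in total variation (\cite{As}, Chapter VI). The equilibrium is unique, and hence is invariant under permutations of the queues.

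In the remaining subsections, we take the Poisson process to be defined on the whole line, and start the system empty at time $-T$, discarding earlier arrivals. Every probability bound is asserted for all sufficiently large $T$, given $N$. A bound on the law of the system at time $0$ then holds equally at any other time, and passes to equilibrium.

\subsection{Slow queues}\label{SLOW}

We next isolate the effect of long services in events which are independent from queue to queue. Set $\kappa=(1-\lambda)/20$ and fix $0<\delta\le\lambda\kappa^3/10$. Let $L\ge1/\kappa$, and set $D=\lfloor(1-2\kappa)L\rfloor\ge(1-3\kappa)L$. For $j\ge1$, call the interval $(-jL,-(j-1)L]$ \emph{slot} $j$. Thus the slots are numbered backward in time.

Take independent copies $S_{i,j,m}$ of $S$, and give duration $S_{i,j,m}$ to the $m$th service which starts at queue $i$ in slot $j$. This yields a system with the correct law. In proving upper bounds, we include the whole array in the initial $\sigma$-field, as Theorem~\ref{UP} allows. Let $X_{i,j}$ be the variable $X$ of Section~\ref{EXI} formed from $(S_{i,j,m})_{m\ge1}$. Say that slot $j$ is \emph{bad} for queue $i$ if
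\begin{equation}\label{BAD}
\sum_{m=1}^DS_{i,j,m}>(1-\kappa)L\qquad\text{or}\qquad X_{i,j+u}>\kappa L+(u-1)L\ \text{ for some }u\ge1,
\end{equation}
and \emph{good} otherwise. In a good slot, any service inherited from an earlier slot ends within time $\kappa L$. Hence
\begin{equation}\label{GOOD}
\parbox{0.8\textwidth}{a queue which has length $q$ at the start of a good slot has at least $\min\{q,D\}$ departures during that slot.}
\end{equation}
By the law of large numbers and \eqref{XB}, the probability of \eqref{BAD} is at most $o(1)+CL\bF(\kappa L)+CR(\kappa L)$, which tends to $0$ as $L\to\infty$. Fix $L$ so that it is at most $\delta^2/4$.

Let $B_r$ be the set of queues for which, for some $r'\ge r$, more than $\delta r'$ of the slots $1,\dots,r'$ are bad. These sets decrease with $r$. The events $\{i\in B_r\}$ are independent, with a common probability $\sigma(r)$, so w.o.p.
\begin{equation}\label{BR}
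|B_r|\le\sigma(r)N+N^{2/3}.
\end{equation}

\begin{lemma}\label{SIG}
We have $\sigma(1)\le\delta/4$ and $\sigma(r)\le CR(\sqrt r)+C\exp(-r^{1/3})$. If $\bF(x)\le Cx^{-\beta}$ with $1<\beta<\infty$, then $\sigma(r)\le Cr^{1-\beta}(\log r)^{2\beta}$ for $r\ge2$.
\end{lemma}

\begin{proof}
The maximal ergodic inequality states that, for a stationary sequence of events of probability $p$, the proportion of the first $r'$ which occur exceeds $\delta$ for some $r'$ with probability at most $p/\delta$. This gives the first claim.

Fix an integer $m\ge2$. The event that the second condition in \eqref{BAD} holds for some $u>m$ has probability at most $CR(m)$, by \eqref{XB}. Apply the maximal inequality to these events, with $\delta/2$ in place of $\delta$. The remaining conditions in \eqref{BAD} define an $m$-dependent sequence of events of probability at most $\delta/4$. By Hoeffding's inequality for such sequences \cite{H}, more than $\delta r'/2$ of the first $r'$ occur with probability at most $Ce^{-cr'/m}$. On summing over $r'\ge r$, we get
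\[
\sigma(r)\le CR(m)+Cme^{-cr/m}.
\]
For large $r$, take $m=\lceil\sqrt r\rceil$ or $m=\lceil r/(\log r)^2\rceil$.
\end{proof}

\subsection{Tightness and the ages of customers}\label{APR}

Let $H_i$ be the number of the slot in which the oldest customer present in queue $i$ at time $0$ arrived, with $H_i=0$ if the queue is empty. The following result starts our inductions. It is the place where we deal with loads close to $1$.

\begin{proposition}\label{CONE}
There are constants $M,C,c$, depending on $\delta$, such that w.o.p.:

\textup{(a)} at most $2\delta N$ queues have length more than $M$ at time $0$;

\textup{(b)} for all $r\ge1$, the number of queues $i$ with $H_i\ge r$ and $i\notin B_{H_i}$ is at most $CNe^{-cr}+N^{4/5}$, and it is zero if $r>N^{1/10}$.
\end{proposition}

\begin{proof}
We show that most queues stay below a barrier which descends linearly from the distant past. For an integer $j_0\ge2/\kappa^3$ to be chosen, set $M_j=\kappa D(j+j_0)$ and $u_j=\lfloor\kappa M_j/4\rfloor$. Then, for all $j\ge0$,
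\begin{equation}\label{MJ}
M_j\ge6D,\qquad L+2\delta Lj\le\kappa^2M_j.
\end{equation}

\emph{The good event.} W.o.p., $|B_1|\le\delta N$. By the Chernoff bound, w.o.p.\ the number $\Pi_j$ of Poisson points in $(-jL,0]$ is within $\delta NLj/2$ of $\lambda NLj$ for all $j\ge1$. Then
\begin{equation}\label{ARR}
|\Pi_{j'}-\Pi_j-\lambda NL(j'-j)|\le\delta NLj',\qquad 0\le j<j'.
\end{equation}

Call an arrival \emph{unlucky} if the first queue in its sample is not among the $\lceil\kappa N\rceil$ shortest, ties being resolved by index. Arrivals are unlucky independently of one another and of the arrival times, each with probability at most $1-\kappa$. Call a customer arriving in slot $l$ \emph{exceptional} if it is immediately preceded by $u_l$ unlucky arrivals. The mean number of these is at most $NL(1-\kappa)^{u_l}$. So w.o.p.\ there are none in any slot $l>N^{1/10}$.

For $l\le N^{1/10}$, let $e_v$ be the number of arrivals in slot $l$ which are immediately preceded by $v$ unlucky ones. By Lemma~\ref{CNT}, w.o.p.\ $e_0\le2NL$ and $e_v\le(1-\kappa)e_{v-1}+2N^{2/3}$ for $1\le v\le u_l$. So, for all $r$, the number of exceptional customers in slots $l\ge r$ is at most
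\begin{equation}\label{EXC}
2NL\sum_{l\ge r}(1-\kappa)^{u_l}+N^{4/5}.
\end{equation}
Choose $j_0$ so that this is at most $\delta N$ when $r=1$ and $N$ is large. We work on the intersection of these events. The rest of the proof is deterministic.

\emph{The induction.} Consider the statements
\begin{enumerate}
\item[$(A_j)$] at most $2\delta N$ queues have length more than $M_j$ at time $-jL$;
\item[$(A_j')$] throughout slot $j$, at least $\kappa N$ queues have length at most $(1-\kappa)M_j$.
\end{enumerate}
Both hold for large $j$, when the system is empty. We prove them for all $j\ge0$ and all $j\ge1$, respectively, by downward induction.

Assume $(A_l)$ for all $l>j$. We deduce $(A_j')$. Set
\[
\Phi_l=N^{-1}\sum_i\min\{Q_i(-lL),M_l\},
\]
and let $j'\ge j$ be the least index such that $\Phi_{j'}\le(1-5\kappa)M_{j'}$. Suppose that $j'>j$. For $j<l<j'$, we have $\Phi_l>(1-5\kappa)M_l$, so at most $6\kappa N$ queues have length less than $D$ at time $-lL$. Hence at least $(1-6\kappa-3\delta)N$ queues outside $B_1$ have length in $[D,M_l]$ at that time. Each of these has at least $D$ departures in slot $l$, unless that slot is bad for it. A queue outside $B_1$ has at most $\delta j'$ bad slots among $1,\dots,j'$. So, by \eqref{ARR},
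\begin{align*}
\Phi_j&\le\Phi_{j'}+\lambda L(j'-j)+\delta Lj'-D\{(1-6\kappa-3\delta)(j'-j-1)-\delta j'\}\\
&\le(1-5\kappa)M_j+L+2\delta Lj+(j'-j)\{(\lambda+2\delta)L-(1-7\kappa-3\delta)D\}.
\end{align*}
The last term is negative, since $\lambda=1-20\kappa$ and $D\ge(1-3\kappa)L$. By \eqref{MJ}, we get $\Phi_j\le(1-4\kappa)M_j$, and this is also true if $j'=j$. It follows that at least $2\kappa N$ queues have length at most $(1-2\kappa)M_j$ at time $-jL$. By \eqref{ARR} and \eqref{MJ}, at most $\kappa^2M_jN$ customers arrive in slot $j$, so at most $\kappa N$ queues receive more than $\kappa M_j$ of them. This proves $(A_j')$.

Now assume $(A_l')$ for all $l>j$. We claim that, for $l>j$,
\begin{equation}\label{POS}
\parbox{0.8\textwidth}{just after a nonexceptional customer joins a queue in slot $l$, that queue has length at most $(1-\kappa/4)M_l$.}
\end{equation}
This is clear if the customer has fewer than $u_l$ predecessors. Otherwise, set $s=\lfloor\kappa(l+j_0)/4\rfloor$. By \eqref{ARR}, slots $l+1,\dots,l+s$ contain at least $\lambda\kappa NL(l+j_0)/10\ge u_l$ Poisson points. So the $u_l$ preceding arrivals lie in slots $l,\dots,l+s$. One of them is not unlucky, and so sampled a queue of length at most $(1-\kappa)M_{l+s}\le(1-3\kappa/4)M_l$. By \eqref{RUN}, our customer joins a queue of length at most $(1-\kappa/2)M_l$, which gives \eqref{POS}.

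Consider a queue outside $B_1$ which never receives an exceptional customer, and suppose that its length exceeds $M_j$ at time $-jL$. Let $l>j$ be the slot in which it last received a customer up to that time. By \eqref{POS}, \eqref{GOOD} and \eqref{MJ}, its length at time $-jL$ is at most
\[
(1-\kappa/4)M_l-D(l-j-1-\delta l)\le M_j-\kappa M_l/4+\kappa^2M_l\le M_j.
\]
This contradiction proves $(A_j)$ and completes the induction. Part (a) is $(A_0)$.

\emph{Ages.} Suppose that $H_i=l\ge j_0$, and that the oldest customer in queue $i$ is not exceptional. Since this customer is still present at time $0$, it follows from \eqref{GOOD} and \eqref{POS} that at most $M_l/D\le2\kappa l$ of the slots $1,\dots,l-1$ are good for $i$. Hence $i\in B_l$. Part (b) now follows from \eqref{EXC}, on increasing $C$ to cover $r<j_0$.
\end{proof}

Since $\delta$ can be arbitrarily small, part (a) completes the proof of Theorem~\ref{EQ}.

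The variables $Z_k$ increase only at arrivals, and w.o.p.\ an interval of length $N^{-1/2}$ contains at most $N^{2/3}$ arrivals. So, if $Z_k(0)\le z$ w.o.p., then w.o.p.\ $Z_k\le z+N^{-1/3}$ throughout $[-N^{1/10},0]$. Given $K$, call $(z_1,\dots,z_k)$ an \emph{upper envelope} if \eqref{ENV} holds w.o.p.\ throughout $[-N^{1/10},0]$. We have shown two things.
\begin{itemize}
\item Any fixed finite nonincreasing sequence in $(0,1]$ is an upper envelope for some $K$.
\item An upper envelope can be extended by a term $z_{k+1}\in[2N^{-1/3},z_k]$, provided that $Z_{K+k+1}(0)\le z_{k+1}/2$ w.o.p.
\end{itemize}
Each step of the inductions below multiplies the error probability by at most a fixed power of $N$. There are at most $\log N$ steps, so this is harmless.

From now on, fix $\delta=\lambda\kappa^3/10$, and with it $L$, $B_r$, $\sigma$ and $H_i$. Suppose that $(z_1,\dots,z_k)$ is an upper envelope, and that $1\le r\le N^{1/10}/L$. If $Q_i(0)>K+k$ and $H_i\le r$, then some customer joined queue $i$ during $(-rL,0]$ when its length was at least $K+k$. So Theorem~\ref{UP}(a), Proposition~\ref{CONE}(b), \eqref{BR} and Lemma~\ref{SIG} give a constant $C_1\ge1$ such that, w.o.p.,
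\begin{equation}\label{REC}
Z_{K+k+1}(0)\le C_1^{k+1}(f_kr+N^{-1/5})+C_1R(\sqrt r)+C_1\exp(-r^{1/3}).
\end{equation}
The constant $C_1$ does not depend on $K$.

\subsection{The supply of long services}\label{SUP}

In proving lower bounds, we use the filtration in which each service time is revealed when the service starts. Theorem~\ref{LOW} then applies for large $N$, since $S>0$.

\begin{lemma}\label{START}
There is an integer $L_0\ge1$ such that, w.o.p., at least $N$ services start in a given interval of length $L_0$. For $x\ge0$ and $m\le N^{1/10}$, w.o.p.\ the proportion of queues whose residual service time exceeds $x$ at time $0$ is at least
\[
\sum_{j=1}^m\bF(x+jL_0)-N^{-1/5}.
\]
\end{lemma}

\begin{proof}
Choose $K$ so that, w.o.p., $Z_K\le1/4$ throughout a given interval of length $N^{1/10}$, and take $L_0\ge2(K+2)/\lambda$. By Lemma~\ref{CNT}, in an interval of length $L_0$, at least $\lambda NL_0/2\ge(K+2)N$ customers join queues of length less than $K$. Each of them increases $\sum_i(Q_i\wedge K)$ by $1$, and this sum lies in $[0,KN]$. So there are at least $2N$ departures, and at least $N$ services start.

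The durations of the first $N$ services to start after time $-jL_0$ are independent copies of $S$. So w.o.p.\ at least $N\bF(x+jL_0)-N^{2/3}$ services of duration more than $x+jL_0$ start in $(-jL_0,-(j-1)L_0]$. All of these are in progress at time $0$, with residual time more than $x$. Now sum over $j$.
\end{proof}

Call a nonincreasing sequence $(y_1,\dots,y_k)$ a \emph{lower envelope} if, w.o.p., for each $h\le k$, at least $y_hN$ queues have length at least $h$ and residual service time more than $2$ at time $0$. We always take $y_1$ to be a constant. By considering integer times, we see that condition (ii) of Theorem~\ref{LOW} then holds w.o.p.\ throughout $[-N^{1/10},0]$. So does condition (i), if we take $a=y_1/2$ and choose $K$ so that $Z_{K+1}\le y_1/2$ w.o.p.\ on this interval.

\subsection{Proof of Theorem \ref{MOM}}

Assume \eqref{LLL}, and set
\[
z_h=\min\{1,\,2C_1(R(h^{h/8})+2^{-h})\},\qquad h\ge1.
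\]
For $s\ge16$, the number of $h$ such that $h^{h/8}<s$ is at most $C\log s/\log\log s$. Since $R(x)\le\E(S;S>x)$, it follows that $\sum_hz_h<\infty$. As $z_h$ is nonincreasing, we get $z_h\le C/h$, and so $f_k\le C^k/k!$. Take $r=\lceil(k+1)^{(k+1)/4}\rceil$ in \eqref{REC}. There is a $k_0$ such that, for all $k\ge k_0$, we have $z_{k+1}<1$ and
\[
C_1^{k+1}f_kr+C_1\exp(-r^{1/3})\le2^{-k-2}.
\]
For each such $k$, the right-hand side of \eqref{REC} is at most $z_{k+1}/2$ when $N$ is large. Choose $K$ so that $(z_1,\dots,z_{k_0})$ is an upper envelope. By induction, $(z_1,\dots,z_k)$ is an upper envelope for every $k$. Hence $\overline p_{K+k}\le z_k$, and $\sum_k\overline p_k<\infty$.

Now assume that \eqref{LLL} fails, so that $R$ is everywhere positive. By Lemma~\ref{START}, for each fixed $x$, w.o.p.\ at least $NR(x+L_0)/(2L_0)$ queues have residual service time more than $x$ at a given time. So $y_1=R(2+L_0)/(4L_0)$ is a lower envelope. Let $c$ be the corresponding constant in Theorem~\ref{LOW}, and set $C_0=\max\{3/c,2+L_0\}$. Define recursively
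\[
x_k=C_0^k/\rho_k,\qquad y_{k+1}=R(2x_k)/(4L_0),
\]
where $\rho_k$ is formed from $y_1,\dots,y_k$. Then $x_k$ increases to $\infty$, and $y_k$ decreases.

Suppose that $(y_1,\dots,y_k)$ is a lower envelope. Let $B$ be the set of queues with residual service time more than $x_k+2$ at time $-x_k$. Then $|B|\ge2y_{k+1}N$ w.o.p. These queues have no departures in $J=(-x_k,0]$. So at most $k|B|$ customers can join them during $J$ at lengths at most $k$. Since $c^k\rho_kx_k\ge3^k\ge k+1$, condition (iii) of Theorem~\ref{LOW} must fail w.o.p. Hence at least half of the queues in $B$ have length more than $k$ at time $0$, and $(y_1,\dots,y_{k+1})$ is a lower envelope. Thus $\underline p_k\ge y_k$ for all $k$.

Set $\phi(u)=R(e^u)/(4L_0)\le1/4$ and $v_k=\log(2x_k)$, so that $y_{k+1}=\phi(v_k)$. Since $x_{k+1}/x_k\le C_0y_{k+1}^{-2n}$, we have $v_{k+1}-v_k\le C\log(1/\phi(v_k))$. The function $\phi/\log(1/\phi)$ is nonincreasing, so
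\[
\sum_{k\ge1}y_{k+1}\ge c\int_{v_1}^\infty\frac{\phi(u)}{\log(1/\phi(u))}\,du.
\]
Suppose that this integral is finite. By considering separately the sets where $\phi(u)\le u^{-2}$ and where $\phi(u)>u^{-2}$, we see that $\int_e^\infty\phi(u)\,du/\log u<\infty$. But
\[
\int_e^\infty\frac{R(e^u)}{\log u}\,du\ge\E\Bigl(\frac S2\,\frac{(\log(S/2)-e)^+}{\log\log S};\ S\ge16\Bigr)=\infty.
\]
Hence $\sum_k\underline p_k=\infty$.

It remains to consider the delays. Work in equilibrium, and let $\tau$ be the age of the oldest customer in queue $1$, with $\tau=0$ if the queue is empty. By Proposition~\ref{CONE}(b) and symmetry,
\begin{equation}\label{AGE}
\limsup_N\PP(\tau>x)\le\sigma(\lceil x/L\rceil)+Ce^{-cx},
\end{equation}
which tends to $0$ as $x\to\infty$. By Little's law, $\lambda\E(W^N\wedge x)$ is the mean number of customers of age at most $x$ in queue $1$. Any customer beyond the first $k$ positions joined a queue of length at least $k$. An arriving customer does this with probability at most $p_k^N$, by comparison with the first queue in its sample. Therefore
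\[
\sum_{j=1}^kp_j^N-k\,\PP(\tau>x)\le\lambda\E(W^N\wedge x)\le\sum_{j=1}^kp_j^N+\lambda xp_k^N.
\]
In the upper bound, let $N\to\infty$ and then $k\to\infty$. In the lower bound, let $N\to\infty$, then $x\to\infty$, and then $k\to\infty$. This completes the proof. \qed

\subsection{Doubly exponential upper bound}\label{DEU}

Assume that $S$ has index $\beta$. Fix $\theta\in(1,\alpha)$, chosen so that $\theta^\gamma>\alpha$ if $\beta=\infty$. Set
\[
z_h=\exp(-\alpha^h-\theta^h),\qquad h\ge1.
\]

\begin{proposition}\label{UENV}
There are constants $K$ and $c_1>0$ such that $(z_1,\dots,z_k)$ is an upper envelope whenever $\alpha^k\le c_1\log N$.
\end{proposition}

\begin{proof}
We begin with two calculations. Set $a_k=1+(\theta/\alpha)^k$. Then $\log(1/z_j)\ge a_k\alpha^j$ for $1\le j\le k$, so $\log(1/\rho_h)\ge a_k\psi(\alpha)\alpha^h-C$ for $0\le h\le k$. By \eqref{ALP},
\[
\sum_{j=0}^k\omega_j\log(1/\rho_{k-j})\ge a_k\alpha^{k+1}-Ck,\qquad k\ge1,
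\]
that is,
\begin{equation}\label{SLACK}
\prod_{j=0}^k\rho_{k-j}^{\omega_j}\le z_{k+1}\exp\{Ck-(\alpha-\theta)\theta^k\}.
\end{equation}
Next, for $h\ge1$,
\[
\Gamma_h:=\log(z_{h+1}/f_h)=\sum_{s\in\{\alpha,\theta\}}\Bigl\{(\psi(s)+1-s)s^h-\frac{ns}{s-1}\Bigr\}.
\]
The function $\psi(s)+1-s$ is strictly decreasing. It is nonnegative at $\alpha$ by \eqref{ALP}, since $\omega_j\le1$. So $\Gamma_h$ is increasing, and $\Gamma_k-\Gamma_{k-1}\ge c\theta^k$. Set $r_0=\lceil\exp\Gamma_{k-1}\rceil$. Then, for large $k$,
\begin{equation}\label{RZ}
r_0f_h\ge z_{h+1}\quad(0\le h<k),\qquad r_0f_k\le2z_{k+1}e^{-c\theta^k},\qquad c\theta^k\le\log r_0\le C\alpha^k.
\end{equation}

We shall find $k_0$ and $c_1$, not depending on $K$, with the following property. If $k\ge k_0$ and $\alpha^{k+1}\le c_1\log N$, and if $(z_1,\dots,z_k)$ is an upper envelope, then $Z_{K+k+1}(0)\le z_{k+1}/2$ w.o.p. The proposition then follows on choosing $K$ so that $(z_1,\dots,z_{k_0})$ is an upper envelope.

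All the time intervals used below have length at most $\exp(C\alpha^k)$, and all the error terms are at most $C^{k^2}N^{-1/5}$. Since $k\le C\log\log N$ and $z_{k+1}\ge N^{-2c_1}$, we can choose $c_1$ so that the former are at most $N^{1/10}$ and the latter are $o(z_{k+1})$ as $N\to\infty$.

If $\beta=\infty$, take $r=r_0$ in \eqref{REC}. We have $R(\sqrt{r_0})\le C\exp(-c\theta^{\gamma k})$. So, by \eqref{RZ} and the choice of $\theta$, each term of \eqref{REC} other than the error term is $o(z_{k+1})$ as $k\to\infty$, as required.

Suppose that $\beta<\infty$. Set $r_s=2^sr_0$ for $0\le s\le s_1=\lceil A\alpha^k\rceil$. By Lemma~\ref{SIG}, we can choose the constant $A$ so that $\sigma(r_{s_1})=o(z_{k+1})$. A queue $i$ with $Q_i(0)>K+k$ falls into one of the following classes:
\begin{enumerate}
\item $H_i\le r_0$;
\item $H_i>r_0$ and $i\notin B_{H_i}$;
\item $i\in B_{r_{s_1}}$;
\item $H_i\le r_s$ and $i\in B_{r_{s-1}}$, for some $1\le s\le s_1$.
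\end{enumerate}
By Theorem~\ref{UP}(a), Proposition~\ref{CONE}(b), \eqref{BR} and \eqref{RZ}, the first three classes contribute $o(z_{k+1})$ to $Z_{K+k+1}(0)$, apart from error terms.

For the last class, apply Theorem~\ref{UP}(b) with $x=r_sL$, $J=(-x,0]$ and $B=B_{r_{s-1}}$. This set is determined by the array of service times, and the condition on $x$ holds by \eqref{RZ}. Apart from error terms, the contribution for a given $s$ is at most
\[
C^{(k+1)^2}(\log x)^{2\beta}\,x^{1-\beta}\prod_{h=0}^k\min\{1,x\rho_h\}.
\]
Now $\min\{1,u\}\le u^{\omega_j}$, and $\sum_{j=0}^k\omega_j=\beta-1$ when $k\ge\beta$. So
\[
x^{1-\beta}\prod_{h=0}^k\min\{1,x\rho_h\}\le\prod_{j=0}^k\rho_{k-j}^{\omega_j}.
\]
Both $\log x$ and $s_1$ are at most $C\alpha^k$. By \eqref{SLACK}, the sum over $s$ is therefore at most $z_{k+1}\exp\{Ck^2-(\alpha-\theta)\theta^k\}$, which is $o(z_{k+1})$.
\end{proof}

\subsection{Doubly exponential lower bound}\label{DEL}

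\begin{proposition}\label{LENV}
If $S$ has index $\beta$, then w.o.p.\ $Z_k(0)\ge\exp(-C\alpha^k)$ for all $k\ge1$ such that $\alpha^k\le c\log N$.
\end{proposition}

\begin{proof}
We use a sequence of the form
\[
y_h=\exp(-A_h\alpha^h),\qquad A_{h+1}=A_h+C_0h^2\alpha^{-h-1},
\]
where first $A_1$ and then $C_0$ are chosen large. The sequence $A_h$ is increasing and bounded. With $\rho_h$ formed from $y$, we have
\begin{equation}\label{LRHO}
\log(1/\rho_h)\le A_k\psi(\alpha)\alpha^h,\qquad h\le k.
\end{equation}
As before, the restriction $\alpha^k\le c\log N$, with $c$ chosen last, ensures that our time intervals are within the scope of Theorem~\ref{LOW} and that $N^{-1/5}=o(y_{k+1})$.

Let $s$ be a time, let $x\ge1/4$, and let $B$ be a set of queues, determined at time $s$, whose residual service times then exceed $x+1/8$. Cut $(s,s+x)$ into consecutive intervals $J_1,J_2,\dots$, where $J_h$ has length $2^{-h}x$. Let $B^h$ be the set of queues in $B$ which have length at least $h$ at the start of $J_h$, and set $b_h=|B^h|/N$. Thus $B^1=B$. Apply Theorem~\ref{LOW} to $B^h$ and $J_h$, at level $h$. If (iii) fails, then $b_{h+1}\ge b_h/2$. Otherwise, each of the customers counted in that theorem puts a new queue into $B^{h+1}$. So there is a constant $c\le1/2$ such that, w.o.p., if (i) and (ii) hold on $J_h$ for $y_1,\dots,y_h$, then
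\begin{equation}\label{CLIMB}
b_{h+1}\ge c^hb_h\min\{1,x\rho_h\}-N^{-1/3}.
\end{equation}

\emph{The case $\beta<\infty$.} By Lemma~\ref{START}, we can choose $A_1$ so that $y_1$ is a lower envelope. Suppose that $(y_1,\dots,y_k)$ is a lower envelope. Let $m=\lceil\beta-1\rceil$. Take $x=1/\rho_{k-m+1}$ if $k\ge m$, and $x=1$ otherwise. In both cases,
\[
x^{1-\beta}\prod_{h=1}^k\min\{1,x\rho_h\}=\prod_{j=0}^{k-1}\rho_{k-j}^{\omega_j}\ge\exp(-A_k\alpha^{k+1}),
\]
where the inequality follows from \eqref{LRHO} and \eqref{ALP}. Take $s=-x$, and let $B$ be the set of queues with residual service time more than $x+2$ at time $s$. Lemma~\ref{START}, with $\lceil x\rceil$ terms in the sum, gives $b_1\ge cx^{1-\beta}-N^{-1/5}$. On iterating \eqref{CLIMB}, we get
\[
b_{k+1}\ge\exp(-A_k\alpha^{k+1}-Ck^2)-3N^{-1/5}.
\]
Here $C$ does not depend on $C_0$. If $C_0\ge C+1$, then $b_{k+1}\ge y_{k+1}$, so $(y_1,\dots,y_{k+1})$ is a lower envelope, and the induction proceeds.

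\emph{The case $\beta=\infty$.} The argument here applies to every law of $S$. Since $\E S=1$, we have $\bF(1/2)>0$. By Lemma~\ref{START}, w.o.p.\ at least $N\bF(1/2)/2$ services of duration more than $1/2$ start in $(-L_0-1,-1]$. Choose $A_1$ so that $y_1\le\bF(1/2)/(16L_0)$. Then, for at least one of the $8L_0$ multiples $s$ of $1/8$ in this interval, the set $B$ of queues with residual service time more than $3/8$ at time $s$ has size at least $y_1N$.

Apply \eqref{CLIMB} with $x=1/4$ for each of these times $s$, and consider one for which $b_1\ge y_1$. Suppose that $b_h\ge y_h$ for all $h\le k$. Then the queues of $B$ themselves provide condition (ii) on $J_k$, and condition (i) follows as in Section~\ref{SUP}. Since $1+\psi(\alpha)=\alpha$, we obtain from \eqref{LRHO}, for $C_0$ large,
\[
b_{k+1}\ge c^ky_k\rho_k/4-N^{-1/3}\ge\exp(-A_k\alpha^{k+1}-Ck)-N^{-1/3}\ge y_{k+1}.
\]
So $Z_k(s+1/4)\ge y_k$ for all $k$ in our range.

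Fix $d$ so that the sum of $d$ independent service times exceeds $L_0+1$ with probability at least $3/4$. Generate the services starting after time $s+1/4$ from independent sequences, one for each queue. A queue whose first $d$ terms have sum more than $L_0+1$ loses at most $d$ customers by time $0$. Hence $Z_{k-d}(0)\ge y_k/2$ w.o.p.\ for $k>d$, which suffices.
\end{proof}

\subsection{Proof of Theorem \ref{TAIL}}

Part (a) follows from Propositions~\ref{UENV} and~\ref{LENV}. So does the lower bound on $\max_iQ_i$ in part (b).

For the upper bound in (b), let $k$ be the largest integer such that $\alpha^k\le c_1\log N$. Then $z_k\le N^{-\varepsilon}$, where $\varepsilon=c_1/\alpha$. By Lemma~\ref{SIG}, we can fix an integer $v\ge1$ such that $N\sigma(N^v)\to0$. By Proposition~\ref{CONE}(b), with probability tending to $1$, every customer present at time $0$ arrived after time $-N^vL$.

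By Proposition~\ref{UENV}, w.o.p.\ $Z_{K+k}\le N^{-\varepsilon}$ throughout $[-2N^vL,0]$. Fix an integer $u>(v+1)/\varepsilon$. Consider the event that, at some $u$ consecutive arrivals in this interval, the first sampled queue has length at least $K+k$. Its probability is at most $CN^{v+1-\varepsilon u}+o(1)$, which tends to $0$. By \eqref{RUN}, with probability tending to $1$, no customer arriving in $(-N^vL,0]$ joins a queue of length at least $K+k+u$. Then $\max_iQ_i(0)\le K+k+u$, as required.

For (c), the mean number of customers in queue $1$ with age in $(x/2,x]$ is $\lambda\int_{x/2}^x\PP(W^N>s)\,ds$. Considering separately the first $k$ positions in the queue and the rest, as in the proof of Theorem~\ref{MOM}, we get
\[
\tfrac12\lambda x\,\PP(W^N>x)\le k\,\PP(\tau>x/2)+\lambda xp_k^N.
\]
By (a), we can choose $k\le C\log x$ so that $\overline p_k\le x^{-\beta}$. The claim now follows from \eqref{AGE} and Lemma~\ref{SIG}. \qed

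\end{document}
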